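\documentclass[12pt]{amsart}
\usepackage{amssymb}
\calclayout
\newtheorem{dummy}{anything}[section]
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{proposition}[dummy]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{example}[dummy]{Example}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbf F}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bR}{\mathbf R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\wG}{\widetilde G}
\newcommand{\wS}{\widetilde S}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Map}{Map}

\begin{document}
\title[The free $p$-rank of products of spheres]
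{The Free $p$-Rank of Products of Circles, $3$-Spheres and Even-Dimensional Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime. Hanke conjectured that if $(\bZ/p)^r$ acts freely on a product of spheres, then $r$ is at most the number of odd-dimensional factors. We prove this for every odd prime when the odd-dimensional factors are circles and $3$-spheres. The even-dimensional factors and the action on homology are arbitrary. We also prove it when the odd dimensions are $1$ and $n$, and every even dimension is $2$ or greater than $n$. Both results extend to actions which are not free.
\end{abstract}
\maketitle

\section*{Introduction}

Conner \cite{conner} and Heller \cite{heller} showed that $(\bZ/p)^3$ has no free action on a product of two spheres. The rank conjecture predicts that a free action of $(\bZ/p)^r$ on a product of $k$ spheres can exist only for $r\leq k$. For $p=2$ this now follows from VandeBogert's proof of Carlsson's conjecture \cite{vandebogert}. For $p$ odd, Hanke \cite{hanke} proposed the sharper bound
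$$r\leq k_o,$$
where $k_o$ is the number of odd-dimensional factors, and proved it when $p$ is greater than three times the dimension of the product. Products of linear actions show that this bound cannot be improved.

The results which hold at all odd primes mostly concern spheres of a single dimension. Carlsson \cite{carlsson} and Browder \cite{browder} treated homologically trivial actions on $(S^n)^k$, and Adem and Browder \cite{adem-browder} removed the assumption on homology. Adem and Benson \cite{adem-benson} obtained a better bound when the spheres are permuted in homology. Okutan and Yal\c{c}\i n \cite{okutan-yalcin} proved that $r\leq k$ when the dimensions are large compared with their differences.

In this paper we establish the sharp bound, at every odd prime, for families in which arbitrarily many different dimensions occur. If $G=(\bZ/p)^r$ acts on $X$, we write $h(X)$ for the largest rank of an isotropy subgroup.

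\begin{thma}
Let $p$ be an odd prime and let $G=(\bZ/p)^r$. Suppose that $X$ is a finite-dimensional $G$-CW complex homotopy equivalent to
$$(S^1)^a\times (S^3)^c\times S^{2m_1}\times\dots\times S^{2m_e},$$
where $m_1,\dots,m_e$ are any positive integers. Then $h(X)\geq r-a-c$. In particular, $G$ can act freely on this product if and only if $r\leq a+c$.
\end{thma}

The $3$-spheres may be replaced by spheres of a higher odd dimension, at the price of a restriction on the even dimensions.

\begin{thmb}
Let $n\geq 5$ be odd. The conclusions of Theorem \textup{A} hold for
$$(S^1)^a\times (S^n)^c\times S^{2m_1}\times\dots\times S^{2m_e},$$
provided that for each $j$ either $2m_j=2$ or $2m_j>n$.
\end{thmb}

We do not prove the conjecture in general. Our argument does not reach products with two different odd dimensions greater than one, or the even dimensions between $2$ and $n$ which are excluded in Theorem B.

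A $p$-group always has a fixed point on a product of even-dimensional spheres, since the Euler characteristic is prime to $p$. However, an action on a mixed product need not respect the factors, and the even-dimensional classes need not extend to the Borel construction (see Example \ref{example}). The following result gives a condition under which they do extend. It applies in all dimensions, and contains the theorem of Adem and Benson for odd spheres at odd primes.

\begin{thmc}
Let $p$ be an odd prime and let $G=(\bZ/p)^r$. Suppose that $X$ is a finite-dimensional $G$-CW complex with the mod $p$ cohomology ring of a product of spheres. Assume that the odd-dimensional generators can be chosen so that $G$ permutes them, with $q$ orbits, and each is transgressive for its stabilizer. Then $h(X)\geq r-q$.
\end{thmc}

Throughout the paper $p$ is odd, $\bF=\bZ/p$, and all spheres have positive dimension. Cohomology has coefficients in $\bF$ unless others are shown.

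\setcounter{tocdepth}{1}
\tableofcontents

\section{Varieties and the Evens norm}

Let $K$ be an elementary abelian $p$-group. We identify $H^*(K)$ modulo its nilradical with the ring of polynomials on $V_K=K\otimes\overline{\bF}$ having coefficients in $\bF$. The zero set of a class $\theta$ is denoted by $V(\theta)$.

Let $\cD(K)$ be the derived category of cochain complexes of $\bF K$-modules whose total cohomology is finite-dimensional. The \emph{variety} $V_K(C)\subseteq V_K$ of such a complex is the support of the finitely generated $H^*(K)$-module $H^*(K;C)$. If $\theta\in H^d(K)$, with $d>0$ even, we write $C(\theta)$ for the cone of $\theta\colon\bF[-d]\to\bF$. Its cohomology is $\bF$ in degrees $0$ and $d-1$, and zero otherwise. We need the following properties.
\begin{enumerate}
\renewcommand{\labelenumi}{(V\arabic{enumi})}
\item In an exact triangle, the variety of each term lies in the union of the other two. The variety of a direct sum is the union of the varieties.
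\item $V_K(C\otimes C')=V_K(C)\cap V_K(C')$.
\item $V_K(C(\theta))=V(\theta)$.
\item If $C$ is induced from a subgroup $S$, then $V_K(C)\subseteq V_S$.
\end{enumerate}
These are proved for modules in \cite[Chap.~5]{benson}. They apply in $\cD(K)$ because every object is isomorphic to a module modulo perfect complexes.

We also use Quillen's theorem \cite[Theorem 7.7]{quillen}: if $X$ is a finite-dimensional $K$-CW complex with $H^*(X)$ finite-dimensional, then the Krull dimension of $H^*_K(X)$ is $h(X)$. In other words,
\begin{equation}\label{quillen}
\dim V_K(C^*(X))=h(X).
\end{equation}

For a subgroup $S\subseteq K$, let $N_S^K$ denote tensor induction of complexes. It preserves quasi-isomorphisms. If $Z$ is a $K$-space, then the $K$-map $Z\to\Map_S(K,Z)$ and the Eilenberg--Zilber equivalence give a morphism
\begin{equation}\label{normmap}
N_S^K\,C^*(Z)\longrightarrow C^*(Z)
\end{equation}
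in the derived category of $\bF K$-modules. On cohomology, it multiplies the translates of the factors. Applying $N_S^K$ to a class of even degree $d$ and composing with (\ref{normmap}) gives the Evens norm \cite{evens}
$$\cN\colon H^d_S(Z)\longrightarrow H^{d[K:S]}_K(Z).$$
The norm is multiplicative. When $Z$ is a point we have $\Res_S\cN\theta=\theta^{[K:S]}$, since $K$ is abelian.

\begin{lemma}\label{normvariety}
If $\theta\in H^d(S)$, with $d>0$ even, then $V(\cN\theta)\subseteq V_K(N_S^K\,C(\theta))$.
\end{lemma}

\begin{proof}
Represent $\theta$ by an injective chain map $U\to U'$, with $U\simeq\bF[-d]$, $U'\simeq\bF$ and cokernel $C\simeq C(\theta)$. Filter $N_S^KU'$ by the number of tensor factors which lie in $U$. The first and last subquotients are $N_S^KU$ and $N_S^KC$. Each of the others is a sum of complexes induced from stabilizers of non-empty proper subsets of $K/S$. These stabilizers are proper subgroups of $K$ containing $S$. Since $N_S^KU'/N_S^KU\simeq C(\cN\theta)$, properties (V1), (V3) and (V4) give
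$$V(\cN\theta)\subseteq V_K(N_S^KC)\cup\bigcup_{S\subseteq S'\subsetneq K}V_{S'}\ .$$
Every irreducible component of $V(\cN\theta)$ has codimension at most one. If a component lies in some $V_{S'}$ on the right, then it equals $V_{S'}$ and contains $V_S$. In that case $\Res_S\cN\theta$ is nilpotent, and hence so are $\theta$ and $\cN\theta$. But then the only component is $V_K$, a contradiction. So every component lies in $V_K(N_S^KC)$.
\end{proof}

Suppose that a compact Lie group $\Gamma$ acts on a connected space $Z$, with Borel construction $Z_{h\Gamma}$. Using the mapping cylinder, we regard $(B\Gamma,Z_{h\Gamma})$ as a pair which fibres over $B\Gamma$ with fibre $(CZ,Z)$. A class $w\in H^j(Z)$ \emph{transgresses} to $\theta\in H^{j+1}(B\Gamma)$ if some element of $H^{j+1}(B\Gamma,Z_{h\Gamma})$ restricts to $\delta w$ on $(CZ,Z)$ and to $\theta$ on $B\Gamma$. This relation is preserved by restriction to subgroups.

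If $Z$ is $(j-1)$-connected, then $H^{j+1}(B\Gamma,Z_{h\Gamma})\cong H^j(Z)^\Gamma$. So in this case there is a natural transgression homomorphism
$$H^j(Z)^\Gamma\longrightarrow H^{j+1}(B\Gamma),$$
and likewise with integer coefficients.

\section{An overview of the proof}

The complexes $\bigotimes C(\theta_i)$ of Benson and Carlson \cite{benson-carlson} are algebraic models for actions on products of spheres, and their varieties are defined by one equation for each sphere. We look for such a model in which the even-dimensional spheres do not contribute to the final count. There are four steps.

\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item If the odd-dimensional generators transgress, then the even-dimensional ones split off from the equivariant cochain complex. We use the formula $d(x^2)=2x\,dx$, as in the classical collapse arguments for fibrations with even-dimensional fibre (see \cite{meier}). The Evens norm takes care of permutations of the spheres (compare \cite{adem-benson}).
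\item We remove the circles by passing to the universal covering. Here, and in dealing with the action on odd-dimensional homology, we follow the method of Adem and Browder \cite{adem-browder}.
\item The odd-dimensional generators may still have differentials involving the $2$-spheres. We replace each $S^2$ by $S^3$, and $G$ by an extension $\wG$ of $G$ by a torus. Circle extensions of $(\bZ/p)^2$ were used by Hambleton and \"Unl\"u \cite{hambleton-unlu} to construct free actions. Here the torus supplies one new variable for each new equation.
\item For $n\geq5$ the extension splits. For $n=3$ it need not split, and this reduces the number of variables available. We show that the number of equations is reduced by at least as much.
\end{enumerate}

\section{The even-dimensional classes}

In this section $K$ is an elementary abelian $p$-group acting on a space $Z$ with
\begin{equation}\label{ring}
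H^*(Z)=\Lambda(B)\otimes P,\qquad P=\bF[x_1,\dots,x_e]/(x_1^2,\dots,x_e^2).
\end{equation}
Here $B$ is a finite set of classes of odd degree, and the $x_j$ have positive even degree. For $J\subseteq\{1,\dots,e\}$ we put $x_J=\prod_{j\in J}x_j$.

\begin{lemma}\label{permute}
After multiplying the $x_j$ by units, we may assume that $K$ permutes them. The same holds for the integral cohomology of a product of spheres.
\end{lemma}

\begin{proof}
Let $g\in K$. Since $gx_j$ is indecomposable of even degree, we have $gx_j=\alpha x_l+u$ for some $l$, where $\alpha\neq0$ and $u$ does not involve $x_l$. Then
$$0=(gx_j)^2=2\alpha x_lu+u^2.$$
As $u^2$ does not involve $x_l$, it follows that $u=0$. So $K$ permutes the lines spanned by the $x_j$. The stabilizer of a line acts trivially on it, because $\bF^\times$ and $\bZ^\times$ have order prime to $p$.
\end{proof}

\begin{definition}
We call $B$ a \emph{transgressive system} if $K$ permutes $B$, and each $w\in B$ transgresses, for its stabilizer $K_w$, to some class $\theta_w\in H^*(K_w)$.
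\end{definition}

Given such a system, choose representatives $w_1,\dots,w_q$ for the orbits and put
$$D=\bigotimes_{i=1}^q N_{K_{w_i}}^K\,C(\theta_{w_i}).$$
Write $A=C^*(Z)$. A relative class exhibiting the transgression of $w$ is a morphism from $\bF[-\deg w]$ to the cone of the unit $\bF\to A$, in $\cD(K_w)$. By completing a map of triangles, we get a morphism $C(\theta_w)\to A$ which takes the two generators of cohomology to $1$ and $\pm w$. Now apply tensor induction, the morphism (\ref{normmap}), and the cup product. The result is a morphism
$$\iota\colon D\longrightarrow A$$
in $\cD(K)$, which maps $H^*(D)$ isomorphically onto $\Lambda(B)$.

\begin{proposition}\label{splitting}
If $B$ is a transgressive system, then $A\cong D\otimes P$ in $\cD(K)$. Here $P$ is regarded as a complex of permutation modules with zero differential.
\end{proposition}

\begin{proof}
For $S\subseteq K$, let $E_s(S)$ and $E'_s(S)$ denote the hypercohomology spectral sequences of $S$ with coefficients in $A$ and $D$ respectively. The first is the Serre spectral sequence of $Z\to Z_{hS}\to BS$, so it is multiplicative. The morphism $\iota$, restriction, and transfer all induce maps of spectral sequences from the second page on. We write $S_j$ for the stabilizer of $j$ in $S$, and $S_J$ for the setwise stabilizer of $J$.

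We prove by induction on $s\geq2$ that every $x_j$ survives to $E_s(K_j)$. This is clear for $s=2$. Assume that it holds for a given $s$.

\smallskip
\noindent\emph{The monomials survive.} Let $EK^{(s-1)}$ be the $(s-1)$-skeleton of $EK$, which is connected. A class in $H^*(Z)^S$ survives to $E_s(S)$ if and only if it extends to $H^*_S(Z\times EK^{(s-1)})$. Choose such an extension of $x_j$ for the group $S_j$. Its Evens norm from $S_j$ to $S$ restricts on $Z$ to the product of the classes in the $S$-orbit of $x_j$. By multiplying these norms, we see that $x_J$ survives to $E_s(S)$ whenever $S$ preserves $J$.

\smallskip
\noindent\emph{The structure of the $s$-th page.} Fix $S$, and let $J$ run over representatives for the $S$-orbits of subsets of $\{1,\dots,e\}$. For $2\leq t\leq s$ we can now define
$$\Phi_t\colon\bigoplus_J E'_t(S_J)\longrightarrow E_t(S),\qquad (a_J)\longmapsto\sum_J\tr_{S_J}^S\big(\iota(a_J)\,x_J\big).$$
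The $S$-module $H^*(Z)$ is the direct sum of the modules induced from the $\Lambda(B)x_J$. Hence $\Phi_2$ is an isomorphism, by Shapiro's Lemma. For $t<s$ we have $d_tx_J=0$, so $\Phi_t$ commutes with $d_t$ and induces $\Phi_{t+1}$. Therefore $\Phi_s$ is an isomorphism.

\smallskip
\noindent\emph{The next differential vanishes.} Fix $j$, take $S=K_j$, and write $d_sx_j=\Phi_s((a_J))$. The fibre degree of $d_sx_j$ is less than $\deg x_j$, so $a_J=0$ whenever $j\in J$. For $j\notin J$, the sets $J$ and $J\cup\{j\}$ have the same stabilizer in $S$, and we may take both of them among our representatives. Frobenius reciprocity gives
$$0=d_s(x_j^2)=2x_j\,d_sx_j=2\sum_{j\notin J}\tr_{S_J}^S\big(\iota(a_J)\,x_{J\cup\{j\}}\big).$$
Since $\Phi_s$ is injective and $p$ is odd, all the $a_J$ vanish. Thus $d_sx_j=0$, and the induction is complete.

\smallskip
It follows that each $x_J$ extends to a class in $H^*(K_J;A)$. By Shapiro's Lemma, these classes define a morphism $P\to A$ in $\cD(K)$ which induces the inclusion on cohomology. Its product with $\iota$ is a quasi-isomorphism $D\otimes P\to A$.
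\end{proof}

\begin{theorem}\label{variety}
Suppose that $H^*(Z)$ has the form \textup{(\ref{ring})}, and that $B$ is a transgressive system with orbit representatives $w_1,\dots,w_q$. Then
$$\bigcap_{i=1}^qV(\cN\theta_{w_i})\subseteq V_K(C^*(Z)).$$
\end{theorem}

\begin{proof}
By Proposition \ref{splitting}, $D$ is a direct summand of $C^*(Z)$. Apply (V1), (V2) and Lemma \ref{normvariety}.
\end{proof}

\begin{proof}[The proof of Theorem C]
The common zero set of $q$ homogeneous polynomials of positive degree on $V_G$ has dimension at least $r-q$. The result follows from Theorem \ref{variety} and (\ref{quillen}).
\end{proof}

\section{Lattices and circle factors}

For a $\bZ G$-lattice $L$ we put $\overline L=L/pL$. The invariants and coinvariants of this module are denoted by $\overline L^G$ and $\overline L_G$. The next estimate is a form of one used in \cite{adem-browder}.

\begin{lemma}\label{lattice}
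Let $G$ be an elementary abelian $p$-group, let $L$ be a $\bZ G$-lattice of rank $c$, and let $G_1$ be the kernel of the action. Then both $\overline L^G$ and $\overline L_G$ have dimension at most $c-\rank(G/G_1)$.
\end{lemma}

\begin{proof}
Filter $L$ by sublattices so that the successive quotients are torsion-free and rationally irreducible. Each quotient is either the trivial module $\bZ$, or a fractional ideal of $\bQ(e^{2\pi i/p})$ on which $G$ acts through a non-trivial character. In either case, its reduction mod $p$ has one-dimensional invariants and coinvariants.

Suppose that $u$ of the quotients are non-trivial. Then there are $c-(p-2)u$ quotients in all, so both dimensions are at most $c-u$. The kernels of the $u$ characters intersect in $G_1$, and hence $\rank(G/G_1)\leq u$.
\end{proof}

\begin{lemma}\label{circles}
It is enough to prove Theorems \textup{A} and \textup{B} for $a=0$.
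\end{lemma}

\begin{proof}
Let $L=\pi_1(X)=\bZ^a$. The group $\Gamma=\pi_1(X_{hG})$ is an extension of $G$ by $L$, and acts on the universal covering $\widetilde X$. Let $G_1$ be the kernel of the action of $G$ on $L$, and let $\Gamma_1$ be its inverse image in $\Gamma$.

Commutators in $\Gamma_1$ define a bilinear map $G_1\times G_1\to L$. This map is zero, since $L$ is torsion-free, so $\Gamma_1$ is abelian. Taking $p$-th powers of lifts gives a $G$-equivariant homomorphism $G_1\to\overline L$, whose image lies in $\overline L^G$. The torsion subgroup $H$ of $\Gamma_1$ maps isomorphically onto its kernel. By Lemma \ref{lattice},
$$\rank H\geq\rank G_1-\dim\overline L^G\geq r-a.$$
The case $a=0$, applied to the action of $H$ on $\widetilde X$, provides an isotropy subgroup of rank at least $r-a-c$. It maps injectively to an isotropy subgroup of $G$ on $X$.
\end{proof}

\section{The extension of $G$ by a torus}

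From now on we assume that
$$X\simeq(S^2)^b\times(S^n)^c\times F,$$
where $n\geq3$ is odd, and $F$ is a product of even-dimensional spheres, each of dimension greater than $n$. By Lemma \ref{circles}, this covers both theorems. Put $W=H^n(X;\bZ)\cong\bZ^c$. Let $G_1$ be the kernel of the action of $G$ on $W$, and let $r_1$ be its rank. We will prove that
\begin{equation}\label{goal}
h(X)\geq r_1-\dim\overline W_G .
\end{equation}
The right-hand side is at least $r-c$, by Lemma \ref{lattice}.

\subsection{The group $\wG$ and the space $Z$}
By Lemma \ref{permute}, the group $H^2(X;\bZ)$ has a basis $\{y_i\}_{i\in I}$ of classes of square zero which is permuted by $G$. Let
$$T=\pi_2(X)\otimes\bR/\bZ=(S^1)^I,$$
with the permutation action of $G$. We identify $H^*(BT;\bZ)$ with the polynomial ring on the $y_i$.

The first $k$-invariant of $X_{hG}$ is a class
$$\kappa\in H^3(G;\pi_2(X))\cong H^2(G;T).$$
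It determines an extension of compact Lie groups
$$1\longrightarrow T\longrightarrow\wG\longrightarrow G\longrightarrow1$$
such that $B\wG$ is the second Postnikov stage of $X_{hG}$. For $S\subseteq G$, we write $\wS$ for the inverse image of $S$ in $\wG$.

Let $Z\to X_{hG}$ be the principal $\wG$-bundle classified by the map $X_{hG}\to B\wG$. Then $Z$ is the $2$-connected covering of $X$, so
$$Z\simeq(S^3)^b\times(S^n)^c\times F.$$

\begin{lemma}\label{bound}
If $K\subseteq\wG$ is an elementary abelian $p$-subgroup, then
$$\dim V_K(C^*(Z))\leq h(X).$$
\end{lemma}

\begin{proof}
The space $Z/K\simeq Z_{hK}$ fibres over $X_{hG}$, and the fibre is the compact manifold $\wG/K$. Since $\pi_1(X_{hG})=G$ is a $p$-group, the local systems $H^i(\wG/K)$ have trivial composition factors. The Serre spectral sequence gives
$$\dim H^j_K(Z)\leq\sum_i\dim H^i(\wG/K)\cdot\dim H^{j-i}_G(X).$$
The dimension of the support of a finitely generated graded module is the order of the pole of its Poincar\'e series at $1$. The result now follows from (\ref{quillen}).
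\end{proof}

Put $M=H^3(Z;\bZ)$. Since $T$ is connected, $M$ is a $G$-module. The Serre exact sequence of $Z\to X\to BT$ gives an exact sequence of $G$-modules
\begin{equation}\label{sequence}
0\longrightarrow H^3(X;\bZ)\longrightarrow M\longrightarrow\bigoplus_{i\in I}\bZ\,y_i^2\longrightarrow0,
\end{equation}
in which the surjection is the transgression for $T$.

\subsection{A splitting criterion}

\begin{lemma}\label{split}
Suppose that $S\subseteq G$ acts trivially on $H^3(X;\bZ)$. Then
\begin{enumerate}
\item there are elements $f_i\in M$, mapping to $y_i^2$, with $gf_i=f_{gi}$ for all $g\in S$;
\item the extension $\wS$ splits as $T\rtimes S$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Shapiro's Lemma, the obstruction to splitting (\ref{sequence}) over $S$ lies in a sum of groups $H^1(S_i;H^3(X;\bZ))$, where $S_i$ is the stabilizer of $i$. These groups vanish, since the coefficients are trivial and torsion-free. This proves (1).

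The class $f_i$ is fixed by $\wS_i$, and $Z$ is $2$-connected. Hence $f_i$ transgresses to a class in $H^4(B\wS_i;\bZ)$, which restricts to $y_i^2$ on $BT$. So $y_i^2$ is a permanent cycle in the integral Serre spectral sequence of $BT\to B\wS_i\to BS_i$. In this spectral sequence $E_2=E_3$. Putting $\kappa_i=d_3y_i\in H^3(S_i;\bZ)$, we have
$$0=d_3(y_i^2)=2y_i\kappa_i\in H^3(S_i;H^2(BT;\bZ)).$$
Now $\bZ y_i$ is a direct summand of the $S_i$-module $H^2(BT;\bZ)$, and $p$ is odd, so $\kappa_i=0$. Up to sign, the $\kappa_i$ are the components of $\Res_S\kappa$ under the Shapiro isomorphism. This proves (2).
\end{proof}

The hypothesis on $S$ cannot be dropped.

\begin{example}\label{example}
Let $\wG$ be the central product of $S^1$ with the non-abelian group of order $p^3$ and exponent $p$, as in \cite{hambleton-unlu}. It is a non-split extension of $G=(\bZ/p)^2$ by $S^1$, and has a subgroup $H=S^1\times\bZ/p$ of index $p$. Let $H$ act on $S^3$ through the Hopf action of its first factor. Then $\wG$ acts on $\Map_H(\wG,S^3)=(S^3)^p$, with the circle acting diagonally. Hence $G$ acts on
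$$(S^3)^p/S^1\cong S^2\times(S^3)^{p-1}$$
with $\kappa\neq0$, and the generator of $H^2$ does not extend to the Borel construction. To obtain a free action with the same property, take the product with a free linear action of $G$ on $S^3\times S^3$.
\end{example}

\section{The proof of Theorem B}

In this section $n\geq5$, so $H^3(X;\bZ)=0$. By Lemma \ref{split} we can write $\wG=T\rtimes G$, and $G$ permutes the basis $\{f_i\}$ of $M$. Let $\pi\colon Z\to X$ be the projection.

\begin{lemma}\label{transgress}
There is a linear map $\theta\colon\overline W\to H^{n+1}(B\wG_1)$, equivariant for the conjugation action of $G$, such that $\pi^*w$ transgresses to $\theta(w)$ for every $w\in\overline W$.
\end{lemma}

\begin{proof}
We regard $X\to BT$ as the $G$-map $Z/T\to E\wG/T$. Let $P_2\subseteq H^*(BT)$ be the span of the square-free monomials $y_J$. If $G_J$ is the stabilizer of $J$, then $y_J$ is the restriction to $BT$ of the Euler class of the monomial representation of $T\rtimes G_J$ with coordinates indexed by $J$. By Shapiro's Lemma, these Euler classes define a morphism $P_2\to C^*(BT)$ in the derived category of $\bF G$-modules.

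Let $C$ be the cone of the composite $P_2\to C^*(BT)\to C^*(X)$. This composite is injective on cohomology, and is surjective in degrees less than $n$. So $H^j(C)=0$ for $j<n$, and $H^n(C)=\overline W$. Since $G_1$ acts trivially on $\overline W$, we have $H^n(G_1;C)=\overline W$ as $G$-modules.

Now map $C$ to the cone of $C^*(BT)\to C^*(X)$. We obtain a $G$-equivariant homomorphism
$$\omega\colon\overline W\longrightarrow H^{n+1}_{G_1}(BT,X)=H^{n+1}(B\wG_1,Z_{h\wG_1}).$$
The class $\omega(w)$ restricts to $\delta w$ on $(BT,X)$, and hence to $\delta\pi^*w$ on $(CZ,Z)$. Take $\theta(w)$ to be its image in $H^{n+1}(B\wG_1)$.
\end{proof}

\begin{proof}[The proof of Theorem B]
Let $o$ be the number of $G$-orbits on $I$, and write $T[p]$ for the $p$-torsion subgroup of exponent $p$ in $T$. Then
$$K=T[p]^G\times G_1\subseteq\wG_1$$
is elementary abelian of rank $o+r_1$, and is centralized by $G$.

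Let $B$ consist of the reductions of the $f_i$, together with the classes $\pi^*w$ for $w$ in a basis of $\overline W$. The ring $H^*(Z)$ has the form (\ref{ring}). Since $Z$ is $2$-connected, each $f_i$ transgresses for its stabilizer in $K$ to a canonical class $\theta_i$. With Lemma \ref{transgress}, this shows that $B$ is a transgressive system for $K$.

Because $G$ centralizes $K$, we have $\theta_{gi}=\theta_i$ for all $g\in G$. So there are at most $o$ distinct classes $\cN\theta_i$. For the same reason, the map $\Res_K\circ\,\theta$ factors through $\overline W_G$. By Theorem \ref{variety}, the variety $V_K(C^*(Z))$ contains the common zero set of $o+\dim\overline W_G$ homogeneous polynomials of positive degree. Lemma \ref{bound} now gives
$$h(X)\geq(o+r_1)-(o+\dim\overline W_G),$$
which is (\ref{goal}).
\end{proof}

\section{The proof of Theorem A}

In this section $n=3$, so that $W$ is the left-hand term of (\ref{sequence}). We apply Lemma \ref{split} to $G_1$, and fix a splitting $\wG_1=T\rtimes G_1$ and elements $f_i\in M$ permuted by $G_1$. Neither choice need be invariant under $G$.

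Write $I=I_0\sqcup I_1$, where $I_0$ is the set of indices fixed by $G_1$. Both parts are $G$-invariant, and we have a corresponding decomposition $T=T_0\times T_1$. Define
$$Q=\wG_1/T_1=T_0\times G_1,\qquad E=T_0[p]\times G_1\subseteq Q.$$
Conjugation in $\wG$ induces an action of $G$ on $Q$, and hence on $E$. This action permutes the factors of $T_0$, and is trivial on $Q/T_0$.

Let $M_0=W\oplus\bigoplus_{i\in I_0}\bZ f_i$. By (\ref{sequence}) this is a $G$-submodule of $M$, and $G_1$ acts trivially on it. The transgression is therefore a $G$-equivariant homomorphism
$$\theta\colon\overline M_0\longrightarrow H^4(B\wG_1).$$

\subsection{A system of quadratic forms}
Let $o_1$ be the number of $G_1$-orbits on $I_1$. The group $\Omega=T_1[p]^{G_1}$ has rank $o_1$, and
$$K=\Omega\times E$$
is an elementary abelian subgroup of $\wG_1$. We first show that the restriction of $\theta$ to $K$ does not involve $\Omega$.

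\begin{lemma}\label{forms}
There is a $G$-equivariant linear map $m\mapsto q_m$, from $\overline M_0$ to the space of quadratic forms on $E$, with the following properties.
\begin{enumerate}
\item As a function on $V_K=V_\Omega\times V_E$, the class $\Res_K\theta(m)$ is the pull-back of $q_m$.
\item On $T_0[p]$ we have $q_w=0$ for $w\in\overline W$, and $q_{f_i}=y_i^2$ for $i\in I_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R\subseteq H^4(B\wG_1)$ be the sum of the images of the transfers from the subgroups $\wS$, for $S\subsetneq G_1$. This subspace is invariant under conjugation by $\wG$.

Let $H$ denote either of the subgroups $K$ and $T_0\times G_1$ of $\wG_1$. Then $H\wS=\wG_1$, and $H\cap\wS$ is a direct factor of $H$ whose index is divisible by $p$. So the transfer from $H\cap\wS$ to $H$ is zero. By the double coset formula, $R$ restricts to zero on $H$. In particular, $R$ meets $\Inf H^4(BQ)$ trivially.

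The class $\theta(m)$ restricts to zero on $BT_1$, since $m\in\overline M_0$. Hence it has filtration at least two in the Serre spectral sequence of $BT_1\to B\wG_1\to BQ$. For $i\in I_1$, let $S_i\subsetneq G_1$ be the stabilizer of $i$. The class $y_i$ extends to $B\wS_i$. By Shapiro's Lemma, every element of $E_2^{2,2}$ is represented by a sum of classes
$$\tr_{\wS_i}^{\wG_1}(\lambda\,y_i),\qquad i\in I_1,\quad\lambda\in H^2(B(T_0\times S_i)),$$
and these lie in $R$. As $E_2^{3,1}=0$, it follows that
$$\theta(m)\in\Inf H^4(BQ)\oplus R.$$
Both summands are $G$-invariant, so the component $\theta'(m)\in H^4(BQ)$ depends equivariantly on $m$. Let $q_m$ be the quadratic form defined by $\Res_E\theta'(m)$. Property (1) holds because $R$ restricts to zero on $K$, and property (2) follows from (\ref{sequence}).
\end{proof}

\subsection{Counting variables and equations}
We will restrict the forms $q_m$ to the fixed subspace $E^G$. Let $o_0$ be the number of $G$-orbits on $I_0$.

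\begin{proposition}\label{count}
We have $\dim E^G-\dim(\overline M_0)_G\geq r_1-\dim\overline W_G$.
\end{proposition}

\begin{proof}
The dual space $E^*$ is spanned by $G_1^*$ and the coordinates $y_i$, for $i\in I_0$. There is an exact sequence of $G$-modules
$$0\longrightarrow G_1^*\longrightarrow E^*\longrightarrow\bF[I_0]\longrightarrow0,$$
with trivial action on $G_1^*$. For each pair $(i,g)\in I_0\times G$ such that $gi=i$, define
$$\tau_{i,g}=gy_i-y_i\in G_1^*,\qquad w_{i,g}=gf_i-f_i\in\overline W.$$
Let $\rho$ be the dimension of the span of the $\tau_{i,g}$. By Shapiro's Lemma, this span is the image of the connecting map $H_1(G;\bF[I_0])\to G_1^*$. Therefore
\begin{equation}\label{variables}
\dim E^G=\dim(E^*)_G=o_0+r_1-\rho.
\end{equation}

Let $v\in T_0[p]$ be the vector with all coordinates equal to $1$. It is fixed by $G$, so the directional derivative $\partial_v$ commutes with the action of $G$ on polynomials. By Lemma \ref{forms}(2), we have
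$$\partial_vq_w\in G_1^*\quad(w\in\overline W),\qquad\partial_vq_{f_i}\in2y_i+G_1^*\quad(i\in I_0).$$
The first formula shows that $w\mapsto\partial_vq_w$ is an equivariant map to a trivial module. So it induces a homomorphism $\overline W_G\to G_1^*$. By the second formula, this homomorphism sends $w_{i,g}$ to
$$(g-1)\,\partial_vq_{f_i}=2\tau_{i,g}.$$
Since $p$ is odd, the elements $w_{i,g}$ span a subspace of $\overline W_G$ of dimension at least $\rho$.

On the other hand, each $w_{i,g}$ maps to zero in $(\overline M_0)_G$. From the exact sequence
$$\overline W_G\longrightarrow(\overline M_0)_G\longrightarrow\bF^{o_0}\longrightarrow0$$
we obtain
\begin{equation}\label{equations}
\dim(\overline M_0)_G\leq o_0+\dim\overline W_G-\rho.
\end{equation}
Subtracting (\ref{equations}) from (\ref{variables}) gives the result.
\end{proof}

\begin{proof}[The proof of Theorem A]
Let $B$ consist of a basis of $\overline M_0$, together with the reductions of the $f_i$ for $i\in I_1$. Then $H^*(Z)=\Lambda(B)\otimes H^*(F)$ has the form (\ref{ring}). The group $K$ fixes $\overline M_0$, and permutes the remaining elements of $B$ in $o_1$ orbits. Since $Z$ is $2$-connected, $B$ is a transgressive system.

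By Theorem \ref{variety} and Lemma \ref{forms}, the variety $V_K(C^*(Z))$ contains the common zero set of the forms $q_m$ and of $o_1$ Evens norms. We intersect this zero set with the linear subspace $V_\Omega\times V_{E^G}$, whose dimension is $o_1+\dim E^G$. On this subspace $q_{gm}=q_m$ for all $g\in G$, so the forms $q_m$ impose at most $\dim(\overline M_0)_G$ equations. Lemma \ref{bound} and Proposition \ref{count} give
$$h(X)\geq(o_1+\dim E^G)-\big(o_1+\dim(\overline M_0)_G\big)\geq r_1-\dim\overline W_G.$$
This proves (\ref{goal}). By Lemmas \ref{lattice} and \ref{circles}, we conclude that $h(X)\geq r-a-c$.

For a free action $h(X)=0$, and so $r\leq a+c$. Conversely, in both Theorems A and B, the group $(\bZ/p)^{a+c}$ acts freely by scalar multiplication on the odd-dimensional factors.
\end{proof}

\end{document}
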